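\documentclass{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Comp}{\mathrm{K}(\R^d)}
\newcommand{\co}{\operatorname{co}}
\newcommand{\haus}{\operatorname{haus}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sn}{\mathscr{S}_n}
\newcommand{\Sel}{\mathcal{S}(F)}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Metric Fourier approximation of set-valued functions:\\ exact convergence conditions and the limit set}
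\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \noindent\textbf{Abstract.}
We extend the Dirichlet-Jordan Theorem for metric Fourier series, due to Berdysheva, Dyn, Farkhi and Mokhov, and show that the extension is best possible. The metric Fourier sums of a bounded set-valued function converge at $x$ if its variation is finite near $x$ and near almost every other point. We give a sharp error bound, and we express the limit set at a jump through the values of the function, with no further assumption. For every class of set-valued functions in $\R^d$, $d\ge2$, defined by a continuous pseudometric majorizing the Hausdorff distances between the values, the two conditions are necessary as well as sufficient. For $d=1$ the exact condition at $x$ is weaker, and we determine it too. In particular, the localization principle fails, and a metric Fourier series may diverge everywhere although the function is H\"older continuous with every exponent less than one.

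\medskip
\noindent\textbf{Mathematics Subject Classification 2020:} 26E25, 26A45, 28B20, 42A20, 54C60, 54C65}

\section{Introduction}

Set-valued functions (SVFs, multifunctions) with non-convex values occur in control theory and in geometric modeling, and their approximation needs special tools. Operators built on Minkowski sums tend to replace the values by their convex hulls, as R.~A.~Vitale observed in~\cite{Vit}. Z.~Artstein~\cite{Art} avoided this effect by averaging only pairs of points in which one is a nearest point to the other. From this idea N.~Dyn, E.~Farkhi and A.~Mokhov developed metric linear combinations, metric selections and the metric integral~\cite{DFMbook,DFMint}.

E.~E.~Berdysheva, N.~Dyn, E.~Farkhi and A.~Mokhov~\cite{BDFM1} introduced the metric Fourier sums $\Sn F$ of an SVF $F$ on $[-\pi,\pi]$. Their main theorem concerns $F$ of bounded variation with a compact graph. It says that for $x\in(-\pi,\pi)$ the sets $\Sn F(x)$ converge in the Hausdorff metric to the set $A_F(x)$ of all points $\frac12(s(x-0)+s(x+0))$, where $s$ is a metric selection of $F$. At a point of continuity $A_F(x)=F(x)$. The description of $A_F(x)$ at a jump by the values of $F$ is posed as a problem in~\cite[Section~7]{BDFM1}. The same set appears as the limit of other metric integral operators~\cite{BDFM2}. The closest result known to us is in~\cite{BDFM3}: $A_F(x)$ is the metric average of $F(x-0)$ and $F(x+0)$, provided that $F(x)=F(x-0)\cup F(x+0)$ and that each metric pair of the one-sided limits is a limit of metric pairs of values taken on the two sides of $x$.

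For real functions, bounded variation on the whole period is much more than is needed. By Riemann's localization principle only a neighborhood of $x$ matters, and there the Dini-Lipschitz condition~\cite{Zyg} or bounded harmonic variation~\cite{Wat} suffices. For SVFs one expects difficulties, since a H\"older continuous multifunction may have no continuous selection~\cite{CG}. The obstruction found below is of the opposite kind: there may be too many metric selections.

We determine how far the theorem of~\cite{BDFM1} extends. Let $Z_F$ be the set of points in no neighborhood of which $F$ has finite variation. Our first main result (Theorem~\ref{Thm_Main}) gives convergence at $x$ for every bounded $F$ with
\begin{equation}\label{Cond}
\meas Z_F=0\quad\text{and}\quad x\notin Z_F .
\end{equation}
The accompanying estimate improves the rate for Lipschitz SVFs from $n^{-1/2}$, which is what~\cite{BDFM1} yields, to $n^{-1}\log n$. For SVFs of bounded variation we find the exact worst-case error (Theorem~\ref{Thm_Exact}). The second main result (Theorem~\ref{Thm_Limit}) is a formula for $A_F(x)$ through the values of $F$, which needs neither assumption of~\cite{BDFM3}.

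The third main result (Theorem~\ref{Thm_Criterion}) is a converse. Take any continuous pseudometric $\rho$ on $[-\pi,\pi]$ and consider all SVFs with $\haus(F(u),F(v))\le\rho(u,v)$. If $d\ge2$, then $\Sn F(x)\to F(x)$ throughout this class if and only if $\rho$ itself satisfies~\eqref{Cond}. We also obtain the exact conditions for $d=1$, which are different, and for uniform convergence. It follows that none of the three classical extensions mentioned above holds for SVFs. The converse is a statement about classes, not about individual functions, and we prove it for continuous $\rho$ only.

Section~\ref{Sec_Prelim} fixes the notation, and Section~\ref{Sec_Chains} treats limits of chain functions when the total variation may be infinite. Section~\ref{Sec_Fourier} contains the convergence theorems and the error bounds. The limit set is described in Section~\ref{Sec_Limit}, and the converse is proved in Section~\ref{Sec_Nec}. Two longer proofs are deferred: Appendix~A deals with metric chains on the real line, and Appendix~B with the construction behind the converse.

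\section{Preliminaries}\label{Sec_Prelim}

We fix a norm $|\cdot|$ on $\R^d$. The non-empty compact subsets of $\R^d$ form a complete metric space $\Comp$ with the Hausdorff metric $\haus$. We write $\co$ for the convex hull and $\meas$ for the Lebesgue measure.

The following notions are taken from~\cite{DFMint,BDFM1}. Let $\Pi_B(a)$ be the set of points of $B\in\Comp$ nearest to $a$. The \textbf{metric pairs} of $A,B\in\Comp$ are the elements of
$$
\Pi(A,B)=\{(a,b)\in A\times B:\ a\in\Pi_A(b)\ \text{or}\ b\in\Pi_B(a)\}.
$$
A \textbf{metric chain} of $A_0,\dots,A_m$ is a tuple $(a_0,\dots,a_m)$ with $(a_i,a_{i+1})\in\Pi(A_i,A_{i+1})$ for all $i<m$. The set of these chains is $\CH(A_0,\dots,A_m)$, and the \textbf{metric linear combination} is
$$
\lambda_0A_0\oplus\dots\oplus\lambda_mA_m=\Big\{\sum_{i=0}^m\lambda_ia_i:\ (a_0,\dots,a_m)\in\CH(A_0,\dots,A_m)\Big\}.
$$
A set with the coefficient zero cannot be omitted here, since it constrains the chains.

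\begin{remark}\label{Rem_Pairs}
Three elementary facts are used repeatedly.
\begin{enumerate}
\item[(i)] If $(a,b)\in\Pi(A,B)$, then $|a-b|\le\haus(A,B)$.
\item[(ii)] A point of $A_i$, or a metric chain of $A_i,\dots,A_j$, extends by successive projections to a metric chain of $A_0,\dots,A_m$.
\item[(iii)] The relations $b\in\Pi_B(a)$ and $(a,b)\in\Pi(A,B)$ are preserved when the points and the sets converge, because $\dist(a,B)$ is continuous in $(a,B)$.
\end{enumerate}
\end{remark}

All SVFs $F:[-\pi,\pi]\to\Comp$ below are \textbf{bounded}, that is, $\bigcup_tF(t)$ has a finite diameter, denoted by $\Delta_F$. Let $\chi=\{-\pi=t_0<\dots<t_m=\pi\}$ be a partition with norm $|\chi|=\max_i(t_{i+1}-t_i)$, and let $(y_0,\dots,y_m)\in\CH(F(t_0),\dots,F(t_m))$. The corresponding \textbf{chain function} equals $y_i$ on $[t_i,t_{i+1})$ and $y_m$ at $\pi$. We call a sequence of chain functions \textbf{admissible} if the norms of the partitions tend to zero.

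The Fourier sums of an integrable $f:[-\pi,\pi]\to\R^d$ are
$$
\Sn f(x)=\frac1\pi\int_{-\pi}^{\pi}D_n(x-t)f(t)\,dt,\qquad D_n(t)=\frac{\sin(n+\frac12)t}{2\sin\frac t2},\quad n\in\N.
$$

\begin{defin}\cite{BDFM1}
The \textbf{metric Fourier sum} $\Sn F(x)$ is the set of all limits of sequences of points taken from the sets $\bigoplus_{i=0}^{m-1}\frac1\pi(t_{i+1}-t_i)D_n(x-t_i)F(t_i)$, along sequences of partitions with norms tending to zero.
\end{defin}

Since $D_n$ is Lipschitz, the Riemann sum formed with a chain differs by $O(|\chi|)$ from $\Sn c(x)$, where $c$ is the chain function. Hence
\begin{equation}\label{Sn_chains}
\Sn F(x)=\Big\{\lim_{j\to\infty}\Sn c_j(x):\ \{c_j\}\ \text{is admissible and the limit exists}\Big\}.
\end{equation}
This set is non-empty and bounded, and a diagonal argument shows that it is closed.

\section{Variation, chain functions and their limits}\label{Sec_Chains}

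Let $\rho$ be a pseudometric on $[-\pi,\pi]$. Its variation $V(\rho,J)$ on an interval $J$ is the supremum of $\sum_i\rho(t_{i-1},t_i)$ over finite increasing sequences in $J\cap[-\pi,\pi]$.

\begin{defin}
The \textbf{singular set} $Z_\rho$ consists of all $t\in[-\pi,\pi]$ such that $V(\rho,J)=\infty$ for each open interval $J\ni t$. The \textbf{dyadic variation} at $x$ is
$$
\nu_\rho(x,r)=V(\rho,[x-2r,x-r])+V(\rho,[x+r,x+2r]),\quad r>0 .
$$
For $\rho(u,v)=\haus(F(u),F(v))$ we write $V(F,J)$, $Z_F$ and $\nu_F$.
\end{defin}

The set $Z_F$ is closed, and $F$ has finite variation on every compact interval disjoint from it. Thus bounded variation means $Z_F=\emptyset$. Applying the standard properties of the variation function (see~\cite[Section~3]{BDFM1}) on such intervals gives the following.

\begin{result}\label{Res_BV}
Outside $Z_F$, the function $F$ has at most countably many discontinuities. If $x\in(-\pi,\pi)\setminus Z_F$, then the limits $F(x\pm0)$ exist and $V(F,(x-\delta,x))+V(F,(x,x+\delta))\to0$ as $\delta\to0+$. If, moreover, $F$ is continuous at $x$, then $V(F,(x-\delta,x+\delta))\to0$.
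\end{result}

\begin{defin}
We denote by $\Sel$ the set of all functions on $[-\pi,\pi]\setminus Z_F$ which are pointwise limits there of admissible sequences of chain functions of $F$.
\end{defin}

If $F$ has bounded variation and a compact graph, these are exactly the metric selections of~\cite{DFMint,BDFM1}. When needed, we continue $s\in\Sel$ periodically from $(-\pi,\pi)\setminus Z_F$. For an open interval $J\subset\R$ put
$$
w_F(J)=\begin{cases}\min\{\Delta_F,\,V(F,J+2\pi m)\},&\text{if } J+2\pi m\subseteq(-\pi,\pi)\text{ for an integer }m,\\ \Delta_F,&\text{if $J$ contains an odd multiple of }\pi.\end{cases}
$$
This quantity is monotone with respect to inclusion. The next lemma is a local version of results in~\cite[Sections~4 and~5]{BDFM1}.

\begin{lemma}\label{Lem_Sel}
Let $F$ be a bounded SVF.
\begin{enumerate}
\item[(i)] Every admissible sequence has a subsequence converging pointwise outside $Z_F$.
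\item[(ii)] If $s\in\Sel$ is defined at two points $u,v$ of an open interval $J$, then $|s(u)-s(v)|\le w_F(J)$.
\item[(iii)] If $\meas Z_F=0$, then $\Sn F(x)=\{\Sn s(x):\ s\in\Sel\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark~\ref{Rem_Pairs}(i), the variation on $[u,v]$ of a chain function based on $\chi$ is at most $V(F,[u-|\chi|,v])$. Its values lie in a fixed set of diameter $\Delta_F$. Passing to the limit gives (ii). The same bound allows us to apply Helly's Selection Principle on every compact interval disjoint from $Z_F$. Countably many of these cover $[-\pi,\pi]\setminus Z_F$, so a diagonal argument gives (i). Claim (iii) follows from~\eqref{Sn_chains}, (i) and dominated convergence.
\end{proof}

Let $x\in(-\pi,\pi)\setminus Z_F$. By Lemma~\ref{Lem_Sel}(ii) and Result~\ref{Res_BV}, each $s\in\Sel$ has one-sided limits at $x$. As in~\cite{BDFM1} we put
$$
A_F(x)=\Big\{\tfrac12\big(s(x-0)+s(x+0)\big):\ s\in\Sel\Big\}.
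$$

\begin{remark}\label{Rem_Cont}
If $F$ is continuous at such an $x$, then $A_F(x)=F(x)$. Indeed, each $s\in\Sel$ is then continuous at $x$, and $s(x)\in F(x)$ because $s(x)$ is a limit of points of $F(t_j)$ with $t_j\to x$. Conversely, given $y\in F(x)$, apply Lemma~\ref{Lem_Sel}(i) to chain functions which have a node at $x$ and take the value $y$ there.
\end{remark}

\section{The metric Fourier approximation of bounded SVFs}\label{Sec_Fourier}

\subsection{On Fourier sums of single-valued functions}

We split the Dirichlet integral at the zeros of the kernel. This is a classical device; compare~\cite{Wat}, and see~\cite{Boj} for the rate in the scalar Dirichlet-Jordan Theorem. Throughout, $h=\pi/(n+\frac12)$, and
\begin{align*}
L_k&=\big(kh,\ \min\{(k+1)h,\pi\}\big), && k=0,\dots,n,\\
J_k^\pm&=\big\{x\pm t:\ (k-1)h<t<\min\{(k+1)h,\pi\}\big\}, && k=1,\dots,n.
\end{align*}
On $L_k$ the kernel $D_n$ has the sign $(-1)^k$. For a bounded measurable $2\pi$-periodic $f:\R\to\R^d$ define
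$$
\lambda_k=\frac1\pi\int_{L_k}D_n(t)\,dt,\qquad m_k^\pm=\frac1{\pi\lambda_k}\int_{L_k}f(x\pm t)D_n(t)\,dt .
$$
Thus $m_{k-1}^\pm$ and $m_k^\pm$ are averages of $f$, with positive weights, over parts of $J_k^\pm$.

\begin{lemma}\label{Lem_Lobes}
We have $\lambda_0\ge\frac12$ and
$$
\Big|\Sn f(x)-\frac{m_0^-+m_0^+}2\Big|\le\sum_{k=1}^n\frac{|m_k^--m_{k-1}^-|+|m_k^+-m_{k-1}^+|}{\pi k}.
$$
\end{lemma}

\begin{proof}
Since $|D_n(t+h)|\le|D_n(t)|$ for $0<t\le\pi-h$, the numbers $|\lambda_k|$ do not increase. Hence $\Lambda_k=\sum_{j=k}^n\lambda_j$ lies between $0$ and $\lambda_k$. In particular $\lambda_0\ge\Lambda_0=\frac12$. From $\sin\frac t2\ge\frac t\pi$ on $[0,\pi]$ we get, for $k\ge1$,
$$
|\Lambda_k|\le|\lambda_k|\le\frac1{2kh}\int_{L_k}|\sin(n+\tfrac12)t|\,dt\le\frac1{\pi k}.
$$
Now $\Sn f(x)=\sum_{k=0}^n\lambda_k(m_k^-+m_k^+)$, and summation by parts gives $\sum_{k=0}^n\lambda_km_k^\pm=\frac12m_0^\pm+\sum_{k=1}^n\Lambda_k(m_k^\pm-m_{k-1}^\pm)$.
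\end{proof}

Let $H_t$ be the indicator function of $(t,\pi]$. We also need the standard description of the Gibbs phenomenon~\cite[Chapter~II]{Zyg}.

\begin{result}\label{Res_Gibbs}
If $x_n\to x\in(-\pi,\pi)$ and $(n+\frac12)(t_n-x_n)\to a\in\R$ along a sequence of indices $n\to\infty$, then along this sequence
$$
\Sn H_{t_n}(x_n)\to g(a)=\frac1\pi\int_a^\infty\frac{\sin u}u\,du .
$$
Here $g(0)=\frac12$, $g(\pi)<0$ and $g(-\pi)>1$.
\end{result}

\subsection{Extension to SVFs}

The following lemma takes the place of the localization principle.

\begin{lemma}\label{Lem_Far}
Let $\meas Z_F=0$. There are numbers $R_n\to0$ such that for all $x$ and all $\delta>0$
$$
\sum_{\delta/h<k\le n}\frac{w_F(J_k^-)+w_F(J_k^+)}k\le\frac{R_n}\delta .
$$
\end{lemma}

\begin{proof}
The function $W_n(t)=w_F((t-2h,t+2h))$ is $2\pi$-periodic, lower semicontinuous and bounded by $\Delta_F$. By Result~\ref{Res_BV} it tends to zero almost everywhere. Hence $R_n=\int_{-\pi}^\pi W_n(t)\,dt\to0$. The intervals $x\pm L_{k-1}$, $1\le k\le n$, are disjoint, have length $h$ and lie in $(x-\pi,x+\pi)$. On $x\pm L_{k-1}$ we have $W_n\ge w_F(J_k^\pm)$. Therefore $h\sum_{k=1}^n(w_F(J_k^-)+w_F(J_k^+))\le R_n$, and it remains to use $1/k<h/\delta$.
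\end{proof}

We arrive at the first main result.

\begin{theorem}\label{Thm_Main}
Let $F:[-\pi,\pi]\to\Comp$ be bounded, let $\meas Z_F=0$ and let $x\in(-\pi,\pi)\setminus Z_F$. Then
\begin{equation}\label{Est_Main}
\haus\big(\Sn F(x),A_F(x)\big)\le\sum_{k=1}^n\frac{w_F(J_k^-)+w_F(J_k^+)}k,\quad n\in\N,
\end{equation}
and the right-hand side tends to zero. If $F$ is continuous at each point of a compact set $I\subset(-\pi,\pi)\setminus Z_F$, then $\haus(\Sn F(x),F(x))\to0$ uniformly on $I$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{Lem_Lobes} to $s\in\Sel$. By Lemma~\ref{Lem_Sel}(ii),
$$
|m_k^\pm-m_{k-1}^\pm|\le w_F(J_k^\pm),\qquad|m_0^\pm-s(x\pm0)|\le w_F(J_1^\pm).
$$
As $\frac12+\frac1\pi<1$, the distance from $\Sn s(x)$ to $\frac12(s(x-0)+s(x+0))$ is at most the right-hand side of~\eqref{Est_Main}. By Lemma~\ref{Lem_Sel}(iii) both sets in~\eqref{Est_Main} are parametrized by $s\in\Sel$, so the estimate follows.

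Let $[x-2\delta,x+2\delta]\subset(-\pi,\pi)$. For $kh\le\delta$ we have $J_k^+\subseteq(x,x+2\delta)$. The intervals $J_k^+$ with $k$ of a fixed parity are disjoint, and the same holds on the left of $x$. By Lemma~\ref{Lem_Far}, the sum in~\eqref{Est_Main} is therefore at most
$$
2V(F,(x-2\delta,x))+2V(F,(x,x+2\delta))+R_n/\delta .
$$
Letting $n\to\infty$ and then $\delta\to0$ proves the convergence. Under the last assumption, Result~\ref{Res_BV} and compactness give $\sup_{x\in I}V(F,(x-2\delta,x+2\delta))\to0$ as $\delta\to0$. Since $R_n$ does not depend on $x$, Remark~\ref{Rem_Cont} completes the proof.
\end{proof}

The convergence theorems of~\cite[Section~6.3]{BDFM1} are the case in which $Z_F$ is empty and the graph of $F$ is compact.

\begin{remark}
Let $F$ be Lipschitz with constant $L$. At most two of the intervals $J_k^\pm$ contain an odd multiple of $\pi$, and for them $(k+1)h>\pi-|x|$. For the others $w_F(J_k^\pm)\le2Lh$. So
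$$
\haus(\Sn F(x),F(x))\le4Lh(1+\log n)+\frac{4\Delta_Fh}{\pi-|x|}=O\Big(\frac{\log n}n\Big),
$$
which is the classical order for real Lipschitz functions. The bound in~\cite[Section~6.3]{BDFM1} has the form $O(\frac1{n\delta}+\delta)$ in this case and gives $O(n^{-1/2})$.
\end{remark}

If $F$ has bounded variation, let $\mu_F$ be the Lebesgue-Stieltjes measure of its variation function on $(-\pi,\pi)$, so that $\mu_F(J)=V(F,J)$ for open intervals $J$. The best error bound in terms of $\mu_F$ can be found exactly. Put
$$
G_{n,x}(t)=\Sn H_t(x)-\tfrac12\big(H_t(x-0)+H_t(x+0)\big).
$$

\begin{theorem}\label{Thm_Exact}
Let $\mu$ be a finite positive Borel measure on $(-\pi,\pi)$, $x\in(-\pi,\pi)$ and $n\in\N$. Then
$$
\max_F\ \haus\big(\Sn F(x),A_F(x)\big)=\int_{(-\pi,\pi)}|G_{n,x}(t)|\,d\mu(t),
$$
where the maximum is taken over all SVFs of bounded variation with $\mu_F\le\mu$.
\end{theorem}

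\begin{proof}
Let $\mu_F\le\mu$ and $s\in\Sel$. The function $s$ has bounded variation, and Lemma~\ref{Lem_Sel}(ii) gives $|s(v+0)-s(u+0)|\le\mu((u,v])$ for $-\pi<u<v<\pi$. So the vector measure $ds$ on $(-\pi,\pi)$ satisfies $|ds|\le\mu$. Since $s(u-0)=s(-\pi+0)+\int H_t(u)\,ds(t)$ and $\Sn$ reproduces constants, Fubini's theorem yields
$$
\Sn s(x)-\tfrac12\big(s(x-0)+s(x+0)\big)=\int_{(-\pi,\pi)}G_{n,x}(t)\,ds(t).
$$
This proves the upper bound. For equality, let $\sigma=1$ where $G_{n,x}\ge0$ and $\sigma=-1$ elsewhere. Take a unit vector $e$ and $F(u)=\{f(u)\}$ with $f(u)=e\int_{(-\pi,u)}\sigma\,d\mu$. Then $\mu_F=\mu$, and every $s\in\Sel$ equals $f$ at the points of continuity of $f$. The last integral is then $e\int|G_{n,x}|\,d\mu$.
\end{proof}

\subsection{SVFs with values in the real line}

For $d=1$ the condition $x\notin Z_F$ can be relaxed. The reason is the following lemma, in which the bound does not depend on the number of sets. It is proved in Appendix~A.

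\begin{lemma}\label{Lem_Lattice}
Let $K,A_0,\dots,A_m\in\mathrm K(\R)$, $m\ge1$, and $\haus(A_i,K)\le\eps$ for all $i$. Then the set
$M=\{\frac12(a_0+a_m):\ (a_0,\dots,a_m)\in\CH(A_0,\dots,A_m)\}$ satisfies $\haus(M,K)\le5\eps$.
\end{lemma}

\begin{theorem}\label{Thm_Line}
Let $F:[-\pi,\pi]\to\mathrm K(\R)$ be bounded and continuous at $x\in(-\pi,\pi)$. If $\meas Z_F=0$ and $\nu_F(x,r)\to0$ as $r\to0+$, then $\haus(\Sn F(x),F(x))\to0$.
\end{theorem}

\begin{proof}
Given $\eps>0$, choose $\delta>0$ such that $[x-4\delta,x+4\delta]\subset(-\pi,\pi)$, $\nu_F(x,r)\le\eps$ for $r\le2\delta$, and $\haus(F(t),F(x))\le\eps$ for $|t-x|\le2\delta$. No $t$ with $0<|t-x|<4\delta$ belongs to $Z_F$. Let $h\le\delta$ and $s\in\Sel$. For $0<r\le\delta$, Lemma~\ref{Lem_Sel}(ii) applied to $x\pm(r/2,4r)$ shows that $s$ oscillates by at most $3\eps$ on $x\pm[r,2r]$.

We use Lemma~\ref{Lem_Lobes} for $s$. By the above, $|m_1^\pm-s(x\pm h)|\le3\eps$, and $|s(x\pm t)-s(x\pm h)|\le3j\eps$ for $t\in[2^{-j}h,2^{1-j}h]$, $j\ge1$. Since $D_n/(\pi\lambda_0)\le2/h$,
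$$
|m_0^\pm-s(x\pm h)|\le\sum_{j\ge1}3j\eps\cdot2^{1-j}=12\eps,\qquad|m_1^\pm-m_0^\pm|\le15\eps .
$$
For $j\ge1$, the intervals $J_k^+$ with $2^j\le k<2^{j+1}$ and $kh\le\delta$ lie in $x+[2^{j-1}h,2^{j+1}h]$. Separating even and odd $k$, we see that the sum of $w_F(J_k^+)$ over these $k$ is at most $4\eps$. Hence $\sum_{2\le k\le\delta/h}w_F(J_k^+)/k\le4\eps$, and likewise on the left. Together with Lemma~\ref{Lem_Far} this gives
\begin{equation}\label{Est_Line}
\Big|\Sn s(x)-\frac{s(x-h)+s(x+h)}2\Big|\le12\eps+\frac{38\eps}\pi+\frac{R_n}\delta\le25\eps+\frac{R_n}\delta .
\end{equation}

Fix a partition of norm less than $h$. The values of a chain function $c$ on $[x-h,x+h]$ come from nodes within $2\delta$ of $x$. By Lemma~\ref{Lem_Lattice} and Remark~\ref{Rem_Pairs}(ii), the set of all points $\frac12(c(x-h)+c(x+h))$ is within Hausdorff distance $5\eps$ of $F(x)$. By Lemma~\ref{Lem_Sel}(i), so is the set of all points $\frac12(s(x-h)+s(x+h))$, $s\in\Sel$. Now~\eqref{Est_Line} gives $\haus(\Sn F(x),F(x))\le30\eps+R_n/\delta$, and the claim follows.
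\end{proof}

\section{On the description of the limit set}\label{Sec_Limit}

For sets $P(u,v)$ defined for $u<x<v$, the upper Kuratowski limit $\limsup P(u,v)$ consists of all limits of sequences $p_j\in P(u_j,v_j)$ with $u_j\to x-0$ and $v_j\to x+0$. The second main result answers the question in~\cite[Section~7]{BDFM1}. Its proof, like the arguments in~\cite{BDFM3}, compares the one-sided limits of $s$ with the values of chain functions at the nodes next to $x$.

\begin{theorem}\label{Thm_Limit}
Let $F$ be a bounded SVF and $x\in(-\pi,\pi)\setminus Z_F$. Then
\begin{equation}\label{Limit_Formula}
A_F(x)=\limsup_{u\to x-0,\ v\to x+0}\Big[\Big(\tfrac12F(u)\oplus\tfrac12F(v)\Big)\ \cup\ \Big(\tfrac12F(u)\oplus0\,F(x)\oplus\tfrac12F(v)\Big)\Big].
\end{equation}
\end{theorem}

\begin{proof}
Let $P(u,v)$ consist of the pairs in $\Pi(F(u),F(v))$ and of the pairs of end points of the chains in $\CH(F(u),F(x),F(v))$. Since $F$ is bounded, it suffices to prove that
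\begin{equation}\label{Pairs}
\{(s(x-0),s(x+0)):\ s\in\Sel\}=\limsup P(u,v).
\end{equation}

Let an admissible sequence $\{c_j\}$ converge to $s\in\Sel$. In the $j$-th partition let $u_j$ be the largest node smaller than $x$, and $v_j$ the smallest node larger than $x$. The only possible node between them is $x$, so $(c_j(u_j),c_j(v_j))\in P(u_j,v_j)$. We claim that
\begin{equation}\label{Nodes}
c_j(u_j)\to s(x-0),\qquad c_j(v_j)\to s(x+0).
\end{equation}
Fix a small $\delta>0$ and $t\in(x,x+\delta)$. For large $j$ the last node not exceeding $t$ lies in $[v_j,t]$, so $|c_j(v_j)-c_j(t)|\le V(F,(x,x+\delta))$. With Lemma~\ref{Lem_Sel}(ii) we get
$$
\limsup_{j\to\infty}|c_j(v_j)-s(x+0)|\le2V(F,(x,x+\delta)),
$$
which tends to zero with $\delta$. If $t\in(x-\delta,x)$, then for large $j$ the last node not exceeding $t$ lies in $(x-\delta,u_j]$, and the same argument applies. This proves~\eqref{Nodes} and the inclusion $\subseteq$ in~\eqref{Pairs}.

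Conversely, let $p_j\in P(u_j,v_j)$ converge to $p$, where $u_j\to x-0$ and $v_j\to x+0$. Take a partition of norm at most $v_j-u_j$ with consecutive nodes $u_j,v_j$ if $p_j$ is a metric pair, and with consecutive nodes $u_j,x,v_j$ otherwise. By Remark~\ref{Rem_Pairs}(ii) there is a chain function $c_j$ based on it with $(c_j(u_j),c_j(v_j))=p_j$. A subsequence converges to some $s\in\Sel$, and~\eqref{Nodes} gives $p=(s(x-0),s(x+0))$.
\end{proof}

The proof works on any compact interval, so~\eqref{Limit_Formula} also describes the limit of the operators in~\cite{BDFM2}. Next we record what the three sets $F(x-0)$, $F(x)$, $F(x+0)$ alone say about the limit.

\begin{corol}\label{Cor_Three}
In Theorem~\ref{Thm_Limit} put $A=F(x-0)$, $B=F(x)$, $C=F(x+0)$. Assume that $A\cup C\subseteq B$, as is the case if the graph of $F$ is closed. For $b\in B$ let $T(b)$ be the Minkowski average $\frac12\Pi_A(b)+\frac12\Pi_C(b)$.
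\begin{enumerate}
\item[(i)] The set $A_F(x)$ is contained in $\bigcup_{b\in B}T(b)$ and meets every $T(b)$.
\item[(ii)] We have $A_F(x)=\bigcup_{b\in B}T(b)$ if every $b\in B$ has unique nearest points in $A$ and in $C$, or if $F$ is constant on $(x-\delta,x)$ and on $(x,x+\delta)$ for some $\delta>0$.
\item[(iii)] If $B=A\cup C$, then $A_F(x)\subseteq\frac12A\oplus\frac12C$. Equality holds whenever $(A,C)$ belongs to a certain dense $G_\delta$ subset of $\Comp^2$, which does not depend on $F$.
\end{enumerate}
\end{corol}

\begin{proof}
By~\eqref{Pairs} and Remark~\ref{Rem_Pairs}(iii), a pair $(a,c)=(s(x-0),s(x+0))$ either lies in $\Pi(A,C)$ or comes from a chain $(a,b,c)\in\CH(A,B,C)$. In the first case $(a,c)\in\Pi_A(b)\times\Pi_C(b)$ with $b=a$ or $b=c$. In the second case $a\in\Pi_A(b)$, because $b\in\Pi_B(a)$ forces $b=a$; similarly $c\in\Pi_C(b)$. Further, projecting $b\in B$ on $F(u)$ and on $F(v)$ and passing to the limit along a subsequence gives a point of $A_F(x)\cap T(b)$. This proves (i) and the first case of (ii). The second case follows from (i) and~\eqref{Limit_Formula}.

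If $B=A\cup C$, then $\bigcup_bT(b)=\frac12A\oplus\frac12C$, which gives the inclusion in (iii). The map $(A,C)\mapsto\frac12A\oplus\frac12C$ is locally bounded and has a closed graph, so it is upper semicontinuous. By Fort's theorem~\cite{Fort}, an upper semicontinuous map from a complete metric space to $\Comp$ is continuous at all points of a dense $G_\delta$ set. At such a point $(A,C)$, the reverse inclusion follows from~\eqref{Limit_Formula}.
\end{proof}

The theorem of~\cite{BDFM3} quoted in the introduction follows at once from (iii) and~\eqref{Limit_Formula}. The upper limit cannot be removed from~\eqref{Limit_Formula}: two functions with the same $A,B,C$ and different limit sets are given in~\cite[Section~4]{BDFM3}. Neither term of the union can be removed either.

\begin{example}
Let $F=\{0,3\}$ to the left of $x$, $F=\{-1,2\}$ to the right of $x$, and $F(x)=\{-1,0,1,2,3\}$. The first term in~\eqref{Limit_Formula} is $\{-\frac12,\frac52\}$, while the chain $(0,1,2)$ shows that $1\in A_F(x)$.

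Now modify~\cite[Example~7.4]{BDFM1} by taking $F(u)=\{-\frac14,x-u,\frac14\}$ for $u<x$, $F(x)=\{-1,-\frac14,0,\frac14,1\}$, and $F(v)=\{-1+v-x,1+v-x\}$ for $v>x$. Midpoints can tend to $\frac12$ only along the pairs $(x-u,1+v-x)$. These are metric pairs when $x-u=v-x$, so $\frac12\in A_F(x)$. For $u$ near $x$, a three-term chain starting at $x-u$ passes through $0\in F(x)$, and $(0,1+v-x)\notin\Pi(F(x),F(v))$. So the second term does not produce $\frac12$.
\end{example}

\section{On the necessity of the conditions}\label{Sec_Nec}

In this section $\rho$ is a continuous pseudometric on $[-\pi,\pi]$, and
$$
\mathcal F_d(\rho)=\big\{F:[-\pi,\pi]\to\Comp\ :\ \haus(F(u),F(v))\le\rho(u,v)\ \text{for all } u,v\big\}.
$$
For instance, $\rho(u,v)$ may be $\omega(|u-v|)$ with a modulus of continuity $\omega$, or the distance between $f(u)$ and $f(v)$ for a continuous curve $f$ in any metric space. The $\rho$-distances between points and sets are understood as infima. Topological terms refer to the usual topology of $[-\pi,\pi]$.

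\subsection{Multifunctions with many metric selections}

\begin{defin}
A continuous selection $s$ of $F$ is \textbf{tame} if for each $t\in[-\pi,\pi]$ either $s(t)$ is an isolated point of $F(t)$, or $s$ is constant in a neighborhood of $t$.
\end{defin}

If $\gamma$ is continuous and injective and $s$ is tame for $F$, then $\gamma\circ s$ is tame for $t\mapsto\gamma(F(t))$.

\begin{lemma}\label{Lem_Tame}
If $f$ is an $L^1$-limit of tame selections of $F$, then $\Sn f(x)\in\Sn F(x)$ for all $n$ and $x$.
\end{lemma}

\begin{proof}
Let $s$ be tame and $\eta>0$. For each $t$ there is $\delta(t)\in(0,\eta)$ such that $s(t)\in\Pi_{F(t)}(s(u))$ whenever $|u-t|<\delta(t)$. By Cousin's lemma~\cite[Chapter~1]{Bar} there is a partition each of whose closed subintervals contains a point $\tau$ and lies in $(\tau-\delta(\tau),\tau+\delta(\tau))$. Add these points $\tau$ to the partition. The new partition has norm less than $\eta$, and the values of $s$ at its nodes form a metric chain. Thus $s$ is the uniform limit of an admissible sequence, and $\Sn s(x)\in\Sn F(x)$ by~\eqref{Sn_chains}. The claim follows because $\Sn F(x)$ is closed.
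\end{proof}

A \textbf{track} is a finite union $K$ of disjoint non-degenerate compact intervals in $(-\pi,\pi)$. We write $V(\rho,K)$ for the sum of the variations on these intervals.

\begin{defin}
Let $\ell>0$. An \textbf{$\ell$-system} is a finite or infinite sequence of tracks $K_m$ and numbers $\eta_m>0$ such that $V(\rho,K_m)>\ell$ and the closed sets $U_m=\{t:\rho(t,K_m)\le\eta_m\}$ satisfy
$$
\big(U_m\cup\co(K_m)\big)\cap U_j=\emptyset,\quad j<m.
$$
\end{defin}

The next proposition is the key to the converse. It turns variation of $\rho$, however small the oscillations that produce it, into a net displacement of a selection. The proof is in Appendix~B.

\begin{propos}\label{Prop_Relay}
For every $\ell$-system there is $\Phi\in\mathcal F_1(4\rho)$ with $\{0,\ell\}\subseteq\Phi(t)\subseteq[0,\ell]$ for all $t$, and there are functions $s_m$, equal to $0$ to the left of $\co(K_m)$ and to $\ell$ to the right of it, such that $s_m$ and $\ell-s_m$ are tame selections of $\Phi$.
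\end{propos}

We build $\ell$-systems one term at a time.

\begin{lemma}\label{Lem_Extend}
Let an $\ell$-system with $m-1\ge0$ terms and a point $z\in[-\pi,\pi]$ be given. Let $J\subset(-\pi,\pi)$ be a compact interval disjoint from $U_1,\dots,U_{m-1}$, with $V(\rho,J)>\ell$. Then there is a track $K_m\subseteq J$ such that, for all small $\eta_m$, the extended sequence is an $\ell$-system and $\rho(z,U_m)>0$.
\end{lemma}

\begin{proof}
Choose a partition of $J$ into $p$ intervals $[\alpha,\beta]$ and $\theta>0$ such that $\sum\rho(\alpha,\beta)>\ell+2p\theta$. If $\rho(\cdot,z)>\theta$ on $[\alpha,\beta]$, keep this interval. Otherwise let $\alpha',\beta'$ be its first and last points with $\rho(\cdot,z)\le\theta$, and keep those of $[\alpha,\alpha']$, $[\beta',\beta]$ which are non-degenerate. In this case $\rho(\alpha,\alpha')+\rho(\beta',\beta)\ge\rho(\alpha,\beta)-2\theta$. The union $K_m$ of the kept intervals is a track with $V(\rho,K_m)>\ell$ and $\rho(z,K_m)\ge\theta$. By compactness $\rho(K_m,K_j)>\eta_j$ for $j<m$. Any $\eta_m$ smaller than $\theta$ and than all the numbers $\rho(K_m,K_j)-\eta_j$ is suitable.
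\end{proof}

\begin{lemma}\label{Lem_Point}
Let $J_i\subset(-\pi,\pi)$ be compact intervals with $V(\rho,J_i)>\ell$, both of whose end points tend to $z$. Then there is an infinite $\ell$-system with $K_m\subseteq J_{i_m}$, where $i_1<i_2<\cdots$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lem_Extend} repeatedly with this $z$. At each stage the closed set $U_1\cup\dots\cup U_{m-1}$ does not contain $z$, so it is disjoint from $J_i$ for large $i$.
\end{proof}

\begin{lemma}\label{Lem_Set}
Let $\meas Z_\rho>0$ and $\sigma>0$. There exist $\Phi\in\mathcal F_1(4\rho)$ with values contained in $[0,1]$ and a measurable set $Z^*\subseteq Z_\rho$ with $\meas(Z_\rho\setminus Z^*)\le\sigma$, such that the indicator function of every measurable $E\subseteq Z^*$ is an $L^1$-limit of tame selections of $\Phi$.
\end{lemma}

\begin{proof}
Let $O_1,O_2,\dots$ be the open subintervals of $(-\pi,\pi)$ with rational end points. We construct a $1$-system. At step $i$ let $U$ be the union of the sets $U_j$ obtained so far. If $(O_i\cap Z_\rho)\setminus U$ is empty, we do nothing. Otherwise take a point $z$ in it. The sets $\{t:0<\rho(t,z)\le2\theta\}$ decrease to the empty set as $\theta\to0$; fix $\theta>0$ for which this set has measure less than $2^{-i}\sigma$. Let $J\subset O_i\setminus U$ be a compact interval with $z$ in its interior, on which $\rho(\cdot,z)\le\theta$. Then $V(\rho,J)=\infty$, and Lemma~\ref{Lem_Extend} adds a term with $\eta_m\le\theta$. On $U_m$ we have $0<\rho(\cdot,z)\le2\theta$, so $\meas U_m<2^{-i}\sigma$.

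Let $\Phi$ be given by Proposition~\ref{Prop_Relay}, and let $Z^*=(Z_\rho\cap(-\pi,\pi))\setminus\bigcup_mU_m$. Then $\meas(Z_\rho\setminus Z^*)\le\sigma$. By construction, every neighborhood of a point of $Z^*$ contains some $\co(K_m)$.

A measurable $E\subseteq Z^*$ can be approximated in measure by finite unions of disjoint non-degenerate compact intervals with end points in $Z^*$. To see this, approximate $E$ from inside by a compact set $E'$, and cover $E'$ by finitely many disjoint open intervals of total length close to $\meas E'$. Replace each interval by the convex hull of its intersection with $E'$, and discard the degenerate ones. Given such a union, surround its end points by short disjoint open intervals. On an interval around a left end point use some $s_m$ with $\co(K_m)$ inside that interval. Around a right end point use $1-s_m$ in the same way. Elsewhere use the indicator function of the union. The result is a tame selection of $\Phi$, as close in $L^1$ to this indicator function as we wish.
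\end{proof}

\subsection{The convergence criterion}

We can now state the third main result.

\begin{theorem}\label{Thm_Criterion}
Let $\rho$ be a continuous pseudometric on $[-\pi,\pi]$, let $x\in(-\pi,\pi)$, and let $I\subset(-\pi,\pi)$ be a non-degenerate compact interval.
\begin{enumerate}
\item[(i)] Let $d\ge2$. Then $\Sn F(x)\to F(x)$ for every $F\in\mathcal F_d(\rho)$ if and only if $\meas Z_\rho=0$ and $x\notin Z_\rho$.
\item[(ii)] $\Sn F(x)\to F(x)$ for every $F\in\mathcal F_1(\rho)$ if and only if $\meas Z_\rho=0$ and $\lim_{r\to0+}\nu_\rho(x,r)=0$.
\item[(iii)] Let $d\ge1$. Then $\Sn F\to F$ uniformly on $I$ for every $F\in\mathcal F_d(\rho)$ if and only if $\meas Z_\rho=0$ and $I\cap Z_\rho=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $F\in\mathcal F_d(\rho)$ is bounded and continuous, with $Z_F\subseteq Z_\rho$ and $\nu_F\le\nu_\rho$. So the conditions are sufficient by Theorems~\ref{Thm_Main} and~\ref{Thm_Line}.

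We prove necessity in four steps. In Steps 1, 2 and 4 the counterexample is $F(t)=\frac14\Phi(t)e$, where $e$ is a unit vector and $\Phi\in\mathcal F_1(4\rho)$ has values contained in $[0,\ell]$. By Lemma~\ref{Lem_Tame} it is then enough to find $L^1$-limits of tame selections of $\Phi$, which may depend on $n$, whose Fourier sums stay at a positive distance from $[0,\ell]$ along a sequence of indices $n$.

\smallskip
\noindent\underline{Step 1.} Let $\meas Z_\rho>0$. Take $\Phi$ and $Z^*$ from Lemma~\ref{Lem_Set} with $\meas Z^*>0$. Let $f_n$ be the indicator function of $\{t\in Z^*:D_n(x-t)<0\}$. With the notation $a_-=\max\{-a,0\}$,
\begin{equation}\label{Negative}
\Sn f_n(x)=-\frac1\pi\int_{Z^*}\big(D_n(x-t)\big)_-\,dt .
\end{equation}
Put $\xi_n(t)=\sin\big((n+\frac12)|x-t|\big)$. Since $|x-t|<2\pi$, we have $(D_n(x-t))_-\ge\frac12(\xi_n(t))_-\ge\frac14(\xi_n^2(t)-\xi_n(t))$. The Riemann-Lebesgue lemma gives $\limsup_n\Sn f_n(x)\le-\meas Z^*/(8\pi)<0$. So for this $F$ the convergence to $F(x)$ fails at every $x\in(-\pi,\pi)$, and $\meas Z_\rho=0$ is necessary in (i)--(iii).

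\smallskip
\noindent\underline{Step 2.} Let $z\in I\cap Z_\rho$. Apply Lemma~\ref{Lem_Point} with $\ell=1$ to shrinking intervals centered at $z$, and then Proposition~\ref{Prop_Relay}. The selections $s_m$ converge in $L^1$ to $H_z$. By Result~\ref{Res_Gibbs}, $\Sn H_z(z-h)\to g(\pi)<0$ and $\Sn H_z(z+h)\to g(-\pi)>1$. For large $n$ one of the points $z\pm h$ lies in $I$. This proves (iii).

\smallskip
\noindent\underline{Step 3.} Let $d\ge2$ and $x\in Z_\rho$. Construct $\Phi$ and $s_m$ as in Step~2 with $z=x$. Take linearly independent unit vectors $e_1,e_2$ and put
$$
\gamma(y)=\tfrac1{12}(ye_1+y^2e_2),\quad y\in[0,1],\qquad F(t)=\gamma(\Phi(t)).
$$
The map $\gamma$ is injective and Lipschitz with constant $\frac14$, so $F\in\mathcal F_d(\rho)$. The tame selections $\gamma\circ s_m$ converge in $L^1$ to $H_x\gamma(1)$. Hence $\Sn F(x)$ contains the point $\Sn H_x(x)\gamma(1)$, which tends to $\frac12\gamma(1)$. This limit is not in the compact set $\gamma([0,1])\supseteq F(x)$, and (i) is proved.

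\smallskip
\noindent\underline{Step 4.} Let $\limsup_{r\to0+}\nu_\rho(x,r)>0$. Fix $\theta\in(0,1)$ with $g((1+\theta)\pi)<0$. An interval $[r,2r]$ is covered by a fixed number of consecutive intervals of the form $[r',(1+\theta)r']$. So there are $\ell>0$ and $r_m\to0+$ such that $\rho$ has variation greater than $\ell$ on all the intervals $x+[r_m,(1+\theta)r_m]$, or on all their reflections about $x$. We treat the first case; the second is symmetric, with $\ell-s_m$ in place of $s_m$.

After passing to a subsequence, Lemma~\ref{Lem_Point} and Proposition~\ref{Prop_Relay} give $\Phi$ and tame selections $s_m\ge0$, equal to $0$ to the left of $x+r_m$ and to $\ell$ to the right of $x+(1+\theta)r_m$. Let $n=n_m$ be the least integer with $(n+\frac12)r_m\ge\pi$. For large $m$ we have $D_n\le0$ on $[r_m,(1+\theta)r_m]$. By Result~\ref{Res_Gibbs},
$$
\Sn s_m(x)\le\ell\,\Sn H_{x+(1+\theta)r_m}(x)\ \to\ \ell\,g((1+\theta)\pi)<0 .
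$$
This proves (ii).
\end{proof}

\begin{example}
The conditions in (i) and (ii) are different. Let $\rho(u,v)=|f(u)-f(v)|$, where $f(0)=0$ and $f(t)=\sin(\log(4/|t|))/\log(4/|t|)$ otherwise. Then $Z_\rho=\{0\}$ and $\nu_\rho(0,r)=O(1/\log(1/r))$. So $\Sn F(0)\to F(0)$ for all $F\in\mathcal F_1(\rho)$, but not for all $F\in\mathcal F_2(\rho)$.

Next let $f$ be continuous, constant near $x$, and of infinite variation on every subinterval of some other interval. Step~1 gives a continuous SVF $F$ which is constant near $x$ and for which $\Sn F(x)\not\to F(x)$. Thus the localization principle fails.
\end{example}

When $Z_\rho$ is the whole interval, the failure is much stronger.

\begin{corol}\label{Cor_Div}
If $Z_\rho=[-\pi,\pi]$, then there is $F\in\mathcal F_1(\rho)$ such that $\min\Sn F(x)\to-\infty$ uniformly in $x\in[-\pi,\pi]$.
\end{corol}

\begin{proof}
Let $\Phi_j$ and $Z_j^*$ be given by Lemma~\ref{Lem_Set} with $\sigma=\exp(-8^j)$, and put
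$$
F(t)=\{0\}\cup\bigcup_{j\ge1}4^{-j}\big(1+\Phi_j(t)\big).
$$
Then $F\in\mathcal F_1(\rho)$. Each interval $[4^{-j},2\cdot4^{-j}]$ is at a positive distance from the union of the others, so $4^{-j}(1+s)$ is tame for $F$ whenever $s$ is tame for $\Phi_j$. By the logarithmic growth of the Lebesgue constants, there is $c>0$ with $\frac1\pi\int_{-\pi}^\pi(D_n)_-\ge c\log n$ for large $n$. For such $n$ choose $j$ with $8^{j-1}<\log n\le8^j$. Since $|D_n|\le n+\frac12$, the complement of $Z_j^*$ contributes at most $1$ to $\frac1\pi\int_{-\pi}^\pi(D_n(x-t))_-\,dt$. By~\eqref{Negative} and Lemma~\ref{Lem_Tame}, $\min\Sn F(x)\le4^{-j}(2-c\,8^{j-1})$, and this tends to $-\infty$.
\end{proof}

\begin{remark}
For a modulus of continuity $\omega$ and $\rho(u,v)=\omega(|u-v|)$ we obtain a dichotomy. Either $\omega(\delta)=O(\delta)$, and the metric Fourier series of all functions of the class converge in $(-\pi,\pi)$, or $\omega(\delta)/\delta\to\infty$ as $\delta\to0+$, and Corollary~\ref{Cor_Div} applies. For $\omega(\delta)=\delta\,(1+\log(2\pi/\delta))$ the everywhere divergent example is H\"older continuous with every exponent less than one. It therefore satisfies the Dini-Lipschitz condition, has bounded $p$-variation for all $p>1$, and has bounded harmonic variation.
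\end{remark}

\section*{Appendix A: Proof of Lemma~\ref{Lem_Lattice}}

\noindent\underline{Step 1.} Any two metric pairs of $A,B\in\mathrm K(\R)$ are comparable in the coordinatewise order. Suppose, to the contrary, that $(a,b)$ and $(a',b')$ are metric pairs with $a<a'$ and $b>b'$. Put $\alpha=\frac12(a+a')$ and $\beta=\frac12(b+b')$. If $b\in\Pi_B(a)$ then $a\ge\beta$, and if $a\in\Pi_A(b)$ then $b\le\alpha$. In both cases $\beta<\alpha$. The same argument for $(a',b')$ gives $\alpha<\beta$, a contradiction.

It follows that the coordinatewise maximum and minimum of two metric chains are metric chains. Hence the compact set
$$
Q=\{(a_0,a_m):\ (a_0,\dots,a_m)\in\CH(A_0,\dots,A_m)\}
$$
is closed under these two operations. Its projections on the axes are $A_0$ and $A_m$. In particular, it contains $(\min A_0,\min A_m)$ and $(\max A_0,\max A_m)$.

\smallskip
\noindent\underline{Step 2.} Call a real number good if its distance from $K$ is at most $2\eps$. A good number is within $3\eps$ of $A_0$ and of $A_m$. The steps of a chain have length at most $2\eps$, so every number between its end points is within $\eps$ of a point of the chain, and is therefore good. In particular, all points of $M$ are good.

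\smallskip
\noindent\underline{Step 3.} Suppose that $y\in K$ and $\dist(y,M)>5\eps$. Then $Q$ splits into compact sets $Q^-$ and $Q^+$, consisting of the pairs with midpoint below $y-5\eps$ and above $y+5\eps$, respectively. The two extreme pairs from Step~1 show that both sets are non-empty. Choose $(a,c)\in Q^-$ with the largest sum of coordinates. Among the pairs of $Q^+$ which dominate $(a,c)$, choose $(a',c')$ with the smallest sum. Such pairs exist because $Q$ is closed under maxima.

The interval $(a,a')$ contains no point $a''$ of $A_0$. Otherwise take a pair in $Q$ with first coordinate $a''$, and form its maximum with $(a,c)$ and then the minimum with $(a',c')$. The resulting pair lies in $Q$, dominates $(a,c)$, and has a sum strictly between $a+c$ and $a'+c'$. This contradicts one of the two choices. Likewise $(c,c')\cap A_m=\emptyset$.

By symmetry we may assume that $a'-a\ge c'-c$. The two midpoints differ by more than $10\eps$, so $a'-a>10\eps$. The interval $W=(a+3\eps,a'-3\eps)$ is thus non-empty and contains no good number. By Step~2 applied to $(a,c)$ and $(a',c')$, we have $c\le a+3\eps$ and $c'\ge a'-3\eps$. Combined with $c'-c\le a'-a$, these give $c'\le a'+3\eps$ and $c\ge a-3\eps$. Therefore
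$$
a+\tfrac72\eps\le\frac{a+c}2+5\eps<y<\frac{a'+c'}2-5\eps\le a'-\tfrac72\eps .
$$
So the good number $y$ lies in $W$, a contradiction. \qed

\section*{Appendix B: Proof of Proposition~\ref{Prop_Relay}}

The selection $s_m$ is carried from $0$ to $\ell$ by a relay of moving points, each confined to one cell of a fine grid.

\smallskip
\noindent\underline{Step 1.} Let $K$ be a track with $V(\rho,K)>\ell$. We show that for all large $N$, with $r=\ell/N$, there are points
\begin{equation}\label{Stages}
u_1<v_1\le u_2<v_2\le\dots\le u_N<v_N\quad\text{with}\quad[u_i,v_i]\subseteq K,\quad\rho(u_i,v_i)=r .
\end{equation}
Fix $p$ non-overlapping intervals $[\alpha,\beta]\subseteq K$ with $S=\sum\rho(\alpha,\beta)>\ell$. In each component of $K$ let $\tau_0$ be the left end point, and let $\tau_{i+1}$ be the first point of the component after $\tau_i$ with $\rho(\tau_i,\tau_{i+1})=r$, as long as there is one. By uniform continuity the process stops. Let $q$ be the total number of steps in all the components. Every $t\in K$ is within $\rho$-distance $r$ of the last $\tau_i\le t$ in its component. The triangle inequality gives $S\le qr+2pr$. For large $N$ this implies $qr>\ell$, so $q\ge N$, and the first $N$ steps give~\eqref{Stages}.

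\smallskip
\noindent\underline{Step 2.} Choose the integers $N_m$ successively so that $N_m$ divides $N_{m+1}$, $r_m=\ell/N_m\le\eta_m$, and Step~1 applies to $K_m$ and $N_m$. Denote the resulting points by $u_{m,i},v_{m,i}$. The grids $\Gamma_m=\{0,r_m,2r_m,\dots,\ell\}$ increase with $m$. For $t\in[-\pi,\pi]$ define
\begin{align*}
f_{m,i}(t)&=(i-1)r_m+\min\{\rho(t,u_{m,i}),r_m\},\quad i=1,\dots,N_m,\\
Y_m(t)&=\Gamma_m\cup\{f_{m,i}(t),\ \ell-f_{m,i}(t):\ i=1,\dots,N_m\},\\
\Phi_m(t)&=\{y\in[0,\ell]:\ \dist(y,Y_m(t))\le\rho(t,K_m)\}.
\end{align*}
The set $\Phi_m(t)$ is the union of a fixed finite family of intervals whose end points are $2$-Lipschitz functions of $t$ with respect to $\rho$. Hence $\Phi_m\in\mathcal F_1(2\rho)$. On $K_m$ the set $\Phi_m(t)=Y_m(t)$ is finite. Outside $U_m$ we have $\rho(t,K_m)>r_m$, so $\Phi_m(t)=[0,\ell]$.

Let $\Phi=\Phi_m$ on $U_m$, and $\Phi=[0,\ell]$ outside all the sets $U_m$. This is well defined because the $U_m$ are disjoint, and $\{0,\ell\}\subseteq\Phi(t)\subseteq[0,\ell]$. If $u\in U_m$ and $v\in U_j$ with $j\ne m$, then $\Phi_m(v)=[0,\ell]=\Phi_j(u)$, whence
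$$
\haus(\Phi(u),\Phi(v))\le\haus(\Phi_m(u),\Phi_m(v))+\haus(\Phi_j(u),\Phi_j(v))\le4\rho(u,v).
$$
In the remaining cases $\Phi$ agrees at $u$ and $v$ with a single $\Phi_m$. So $\Phi\in\mathcal F_1(4\rho)$.

\smallskip
\noindent\underline{Step 3.} Put $s_m=f_{m,i}$ on $[u_{m,i},v_{m,i}]$ and $s_m=ir_m$ on $[v_{m,i},u_{m,i+1}]$. Put $s_m=0$ before $u_{m,1}$ and $s_m=\ell$ after $v_{m,N_m}$. By~\eqref{Stages}, $s_m$ is continuous.

If $t\in[u_{m,i},v_{m,i}]$, then $t\in K_m$, and both $s_m(t)$ and $\ell-s_m(t)$ belong to the finite set $\Phi(t)$. Near any other $t$ the function $s_m$ is constant, and we only have to check that these two values lie in $\Phi(t)$. If $t\notin\co(K_m)$, they are $0$ and $\ell$. If $t\in\co(K_m)$, they belong to $\Gamma_m$. In the latter case $t\notin U_j$ for $j<m$, so $\Phi(t)$ either equals $[0,\ell]$ or contains $\Gamma_j\supseteq\Gamma_m$ for some $j\ge m$. Thus $s_m$ and $\ell-s_m$ are tame selections of $\Phi$. \qed

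\begin{thebibliography}{99}

\bibitem{Art} Z.~Artstein, Piecewise linear approximations of set-valued maps, J. Approx. Theory 56 (1989), 41--47.

\bibitem{Bar} R.~G.~Bartle, A Modern Theory of Integration, American Mathematical Society, Providence, 2001.

\bibitem{BDFM1} E.~E.~Berdysheva, N.~Dyn, E.~Farkhi, A.~Mokhov, Metric Fourier approximation of set-valued functions of bounded variation, J. Fourier Anal. Appl. 27 (2021); arXiv:2008.10340.

\bibitem{BDFM2} E.~E.~Berdysheva, N.~Dyn, E.~Farkhi, A.~Mokhov, Metric approximation of set-valued functions of bounded variation by integral operators, arXiv:2212.00439.

\bibitem{BDFM3} E.~E.~Berdysheva, N.~Dyn, E.~Farkhi, A.~Mokhov, The pointwise limit of metric integral operators approximating set-valued functions, arXiv:2304.12375.

\bibitem{Boj} R.~Bojani\'c, An estimate of the rate of convergence for Fourier series of functions of bounded variation, Publ. Inst. Math. (Beograd) (N.S.) 26(40) (1979), 57--60.

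\bibitem{CG} V.~V.~Chistyakov, O.~E.~Galkin, On maps of bounded $p$-variation with $p>1$, Positivity 2 (1998), 19--45.

\bibitem{DFMbook} N.~Dyn, E.~Farkhi, A.~Mokhov, Approximation of Set-Valued Functions: Adaptation of Classical Approximation Operators, Imperial College Press, London, 2014.

\bibitem{DFMint} N.~Dyn, E.~Farkhi, A.~Mokhov, The metric integral of set-valued functions, Set-Valued Var. Anal. 26 (2018), 867--885.

\bibitem{Fort} M.~K.~Fort, Jr., Points of continuity of semi-continuous functions, Publ. Math. Debrecen 2 (1951), 100--102.

\bibitem{Vit} R.~A.~Vitale, Approximation of convex set-valued functions, J. Approx. Theory 26 (1979), 301--316.

\bibitem{Wat} D.~Waterman, On convergence of Fourier series of functions of generalized bounded variation, Studia Math. 44 (1972), 107--117.

\bibitem{Zyg} A.~Zygmund, Trigonometric Series, Vol.~I, 2nd ed., Cambridge University Press, 1959.

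\end{thebibliography}

\end{document}
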